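\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{An elementary proof of the Flipper game\\ characterization of monadic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y et al.\ (ICALP 2023) showed that a graph class is monadically stable exactly when, for every radius, Flipper wins the Flipper game on its members in a bounded number of rounds. We give a short, finitary proof of this theorem. Flipper's strategy is obtained directly from the definition of monadic stability, by two ladder constructions and the pigeonhole principle. The argument needs no compactness, indiscernible sequences, Ramsey's theorem, or flip-flatness. The same strategy can be computed in quadratic time per move, so it also yields the algorithmic version of the theorem. For the converse implication we give a direct proof whose only external ingredient is Gaifman's locality theorem.
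\end{abstract}

\section{Introduction}

A class of graphs is \emph{monadically stable} if no first-order formula defines arbitrarily long linear orders in vertex-colored graphs from the class. The notion goes back to Baldwin and Shelah~\cite{BS85}. It covers all nowhere dense classes~\cite{AA14}, and many classes of dense graphs as well. Grohe, Kreutzer, and Siebertz~\cite{GKS17} characterized nowhere denseness by the Splitter game, in which one player deletes vertices and the other zooms in on balls. This paper concerns the corresponding game for monadic stability.

\paragraph{Flipper game.}
The \emph{Flipper game of radius $r$} starts with a graph $G$. A round consists of two moves. First, \emph{Flipper} chooses vertex sets $A,B$, which may overlap, and toggles the adjacency of every pair of distinct vertices with one end in $A$ and the other in $B$. Then \emph{Localizer} replaces the current graph by the subgraph induced by one of its balls of radius $r$. Flipper wins when a single vertex remains.

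Gajarsk\'y, M\"ahlmann, McCarty, Ohlmann, Pilipczuk, Przybyszewski, Siebertz, Soko\l{}owski, and Toru\'nczyk proved the following two results. The second is a main ingredient of first-order model checking on monadically stable classes~\cite{DMS23,DEM24}.

\begin{theorem}[{\cite[Theorem 1.3]{GMM23}}]\label{thm:main}
A graph class $\Cc$ is monadically stable if and only if for each $r\in\N$ there is $k\in\N$ such that Flipper wins the game of radius $r$ within $k$ rounds on all graphs in $\Cc$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{GMM23}}]\label{thm:algo}
For every monadically stable class $\Cc$ and $r\in\N$, Flipper has a strategy for the game of radius $r$ that wins on $\Cc$ in a bounded number of rounds, and whose moves on an $n$-vertex graph $G\in\Cc$ are computable in time $\Oh_{\Cc,r}(n^2)$.
\end{theorem}

\paragraph{Earlier proofs.}
Flipper's strategy is constructed twice in~\cite{GMM23}. The model-theoretic proof passes to infinite graphs by compactness, and separates a vertex from an elementary substructure by a flip. It uses definability of types, Morley sequences, the matching/co-matching/ladder trichotomy, subdivided cliques, and a domination lemma. Przybyszewski and Toru\'nczyk~\cite{PT25} extended this approach to relational structures and related it to forking.

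The algorithmic proof starts from a structure theorem of Dreier, M\"ahlmann, Siebertz, and Toru\'nczyk~\cite{DMST23}, which rests on indiscernible sequences. From it one derives a ``predictable'' strengthening of their \emph{flip-flatness} property. Finally, the converse implication of Theorem~\ref{thm:main} is obtained in~\cite{GMM23} by going through existential formulas, then through the entire model-theoretic proof, and then through flip-flatness.

\paragraph{Elementary proof.}
We prove both theorems with one strategy, working inside the given graph. Flipper builds finite vertex sets $S_0\subseteq S_1\subseteq\cdots$ and tries all flips definable from each of them. The set $S_{i+1}$ records one example of each way in which a ball, in a flip definable from $S_i$, can meet the neighborhood classes over $S_i$. The analysis has two steps.
\begin{itemize}
\item A ball that avoids many consecutive sets $S_i$ meets few neighborhood classes. Otherwise, marking a triangular part of the recorded examples defines a long order (Lemma~\ref{lem:few}).
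\item If a set meets few classes, then for some $i$ its edges to $S_{i+1}$ can be removed by a flip definable from $S_i$. Otherwise, the obstacles for different $i$ form a long order (Lemma~\ref{lem:uniform}).
\end{itemize}
Together these steps push a vertex one unit further away from some $S_{i+1}$, and an induction on the distance completes the argument. For the converse, we turn a winning strategy directly into flip-flatness by restricting its flips to neighboring breadth-first search layers. We then deduce monadic stability, for formulas with tuples of free variables, from locality.

The proof also covers two further characterizations listed in~\cite[Theorem 1.4]{GMM23}: flip-flatness and the confining game with quantifier-free definable separation. We do not reprove the remaining three, which concern existential formulas, patterns, and elementary extensions. We also make no attempt to keep the number of rounds small: our bound on $|S_i|$ is a tower of exponentials in~$i$.

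\paragraph{Origin of the ideas.}
The outline of the induction (a separated ball has few types, and few types can be flipped away) comes from the model-theoretic proof in~\cite{GMM23}. So do the ideas of letting Flipper collect witnesses and of cycling through all definable flips. Bounds on the number of neighborhood types around balls are also central in~\cite{DMST23} and, for monadically dependent classes, in~\cite{DMPT26}. Lemma~\ref{lem:uniform} is a finite counterpart of two classical facts on stable formulas, definability of types and Harrington's symmetry lemma; see~\cite[Chapter~1]{Pil96}. The counting in Lemma~\ref{lem:flat} is used for the confining game in~\cite{GMM23} and by Eleftheriadis~\cite{Ele26}. Lemma~\ref{lem:stable} is the easy implication of~\cite{DMST23}, whose locality argument we extend to tuples. What is new here is the replacement of models by finite chains of samples, the proofs of Lemmas~\ref{lem:few} and~\ref{lem:uniform}, and the use of layers to obtain the converse directly.

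\paragraph{Organization.}
Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:sep} contains the core of the proof, and Section~\ref{sec:strategy} derives Flipper's strategy from it. The converse is proved in Section~\ref{sec:converse}.

\section{Preliminaries}\label{sec:prelims}

Graphs are simple, undirected, and nonempty. They may be infinite, except in statements about running time. We write $B^r_H(v)$ for the set of vertices at distance at most $r$ from $v$ in $H$. The distance between two sets or tuples is the least distance between their elements.

\subsection{Model theory}

A \emph{coloring} of a graph is an expansion by unary predicates. Formulas are first-order and may use these predicates and the edge relation $E$. For a formula $\phi(\bar x;\bar y)$, a \emph{$\phi$-ladder of order $h$} in a colored graph is a sequence of pairs of tuples $(\bar a_i,\bar b_i)_{i\in I}$, indexed by an $h$-element set $I\subseteq\N$, such that
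\[
\phi(\bar a_i;\bar b_j)\ \text{ holds for } i<j\qquad\text{and fails for } i>j .
\]
A class $\Cc$ is \emph{monadically stable} if for every $\phi$ there is $h\ge 1$ such that no coloring of a graph in $\Cc$ has a $\phi$-ladder of order $h$. The usual definition also prescribes the case $i=j$. This makes no difference: a ladder indexed by $1,\dots,2h$ yields the pairs $(\bar a_{2i},\bar b_{2i-1})$, on which $\phi$ holds exactly for $i<j$.

The following standard form of Gaifman's theorem~\cite{Gai82} is needed only in Section~\ref{sec:converse}.

\begin{theorem}[Locality]\label{thm:gaifman}
For every $q$ there is $t\ge1$ such that for every formula $\phi(\bar x;\bar y)$ of quantifier rank at most $q$ there is $c$ with the following property. In any colored graph, the $\bar x$-tuples can be divided into at most $c$ kinds so that $\phi(\bar a;\bar b)\Leftrightarrow\phi(\bar a';\bar b)$ whenever $\bar a,\bar a'$ are of the same kind and both are at distance greater than $t$ from $\bar b$.
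\end{theorem}

One can take $t=2\cdot 7^q+1$. The kind of $\bar a$ is then its type, of a quantifier rank depending on $\phi$, in the subgraph induced by its $7^q$-neighborhood.

\subsection{Flips}

A move of Flipper is called an \emph{atomic flip}. He can pass by choosing $A=B=\emptyset$. Let $\Pp$ be a partition of $V(G)$. The \emph{$\Pp$-type} of a pair $uv$ of distinct vertices is the unordered pair of the parts containing $u$ and $v$, which may coincide. A \emph{$\Pp$-flip} of $G$ is a graph obtained by choosing some $\Pp$-types and toggling all pairs of these types. It is a \emph{$p$-flip} if $|\Pp|\le p$.

An atomic flip produces a $4$-flip, and a $p$-flip is reached by at most $p^2$ atomic flips. A $p'$-flip of a $p$-flip is a $pp'$-flip, and $G$ is a $p$-flip of each of its $p$-flips. If $P_1,\dots,P_p$ are the parts and $Q_i$ is the union of the parts toggled with $P_i$, then the edge relation of the flip is defined in $G$ by
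\begin{equation}\label{eq:def}
x\ne y\ \wedge\ \Big(E(x,y)\ \text{xor}\ \bigvee_{i\le p}\big(P_i(x)\wedge Q_i(y)\big)\Big).
\end{equation}
So a single quantifier-free formula, with $2p$ unary predicates, serves for all $p$-flips.

\paragraph{$S$-classes and $S$-flips.}
For a finite set $S\subseteq V(G)$, write $u\equiv_S v$ if $u=v$, or if $u,v\notin S$ and they have the same neighbors in $S$. The classes of this equivalence are the \emph{$S$-classes}, and there are at most $|S|+2^{|S|}$ of them. They are always computed in the original graph $G$. Types and flips with respect to this partition are called \emph{$S$-types} and \emph{$S$-flips}. We use two simple facts.
\begin{itemize}
\item If $S\subseteq T$, then the $T$-classes refine the $S$-classes, so every $S$-flip is a $T$-flip.
\item Deleting all edges with an end in $S$ gives an $S$-flip.
\end{itemize}

\section{Finite separators along chains of samples}\label{sec:sep}

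Throughout this section, fix a monadically stable class $\Cc$ and $r\in\N$. The \emph{$S$-profile} of a vertex set is the set of $S$-classes that it meets.

\begin{definition}
A finite set $T\supseteq S$ is an \emph{$r$-sample} for $S$ in $G$ if for every $S$-flip $H$ of $G$, every $\rho\le r$, and every vertex $v$, there is a vertex $v'$ such that
\[
B^\rho_H(v),\qquad B^\rho_H(v'),\qquad\text{and}\qquad B^\rho_H(v')\cap T
\]
have the same $S$-profile. An \emph{$r$-chain of length $N$} is a sequence $S_0\subseteq\dots\subseteq S_N$ of finite sets in which each $S_{i+1}$ is an $r$-sample for $S_i$.
\end{definition}

Taking $\rho=0$ shows that a sample for $S$ meets every $S$-class. A finite superset of a sample is again a sample, so every subsequence of an $r$-chain is an $r$-chain.

Our goal is to show that a long chain can be used to separate any outside vertex from one of the sets in the chain.

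\begin{theorem}\label{thm:sep}
For every $\rho\le r$ there are $p,N\in\N$ such that the following holds. Let $S_0\subseteq\dots\subseteq S_N$ be an $r$-chain in $G\in\Cc$, and let $v\in V(G)\setminus S_N$. Then there are $i<N$ and a graph $H$, which is both an $S_i$-flip and a $p$-flip of $G$, such that $\dist_H(v,S_{i+1})>\rho$.
\end{theorem}

\subsection{Balls meet few classes}

\begin{lemma}\label{lem:few}
For every $p$ and $\rho\le r$ there is $\ell\ge1$ such that the following holds. Let $S_0\subseteq\dots\subseteq S_\ell$ be an $r$-chain in $G\in\Cc$, and let $H$ be both an $S_0$-flip and a $p$-flip of $G$. If a ball $B=B^\rho_H(v)$ is disjoint from $S_\ell$, then it meets fewer than $\ell$ of the $S_0$-classes.
\end{lemma}

\begin{proof}
Use unary predicates for $S_0$, for a set $U$ chosen below, and for describing $H$ as in~\eqref{eq:def}. Consider the formula
\[
\phi(x;y)\ :=\ \exists z\,\Big(U(z)\ \wedge\ \dist_H(x,z)\le\rho\ \wedge\ \forall s\in S_0\ \big(E(z,s)\leftrightarrow E(y,s)\big)\Big).
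\]
It depends only on $p$ and $\rho$. Let $\ell$ be such that colorings of graphs in $\Cc$ have no $\phi$-ladder of order $\ell$.

Suppose that $u_1,\dots,u_\ell\in B$ lie in different $S_0$-classes. They are outside $S_0$, so their neighborhoods in $S_0$ are different. For each $i\in\{1,\dots,\ell\}$, the graph $H$ is an $S_{i-1}$-flip and $S_i$ is a sample for $S_{i-1}$. Hence there is a ball $B_i=B^\rho_H(v_i)$ such that $B_i$ and $B_i\cap S_i$ have the same $S_{i-1}$-profile as $B$. This has two consequences:
\begin{itemize}
\item $B_i$ is disjoint from $S_{i-1}$, because $B$ is, and the vertices of $S_{i-1}$ form singleton classes;
\item for each $j$, some $u_{i,j}\in B_i\cap S_i$ has the same neighborhood in $S_0$ as $u_j$.
\end{itemize}
Put $U:=\{u_{i,j}: i\le j\}$. If $i\le j$, then $z=u_{i,j}$ witnesses $\phi(v_i;u_j)$. Conversely, let $z=u_{i',j'}$, with $i'\le j'$, witness $\phi(v_i;u_j)$. Its neighborhood in $S_0$ forces $j'=j$. Moreover $i'\ge i$, since $z\in B_i\cap S_{i'}$ and $B_i$ avoids $S_{i-1}$. Thus $i\le j$. We have found a $\phi$-ladder $(v_i,u_i)_{1\le i\le\ell}$ of order $\ell$, a contradiction.
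\end{proof}

\subsection{Case of few classes}

Call two disjoint vertex sets \emph{$S$-uniform} if no edge between them has the same $S$-type as a non-edge between them. An $S$-flip treats all pairs of one type alike, so this property holds in $G$ if and only if it holds in any given $S$-flip of $G$.

\begin{lemma}\label{lem:uniform}
For every $\ell\ge1$ there is $m$ such that the following holds. Let $S_0\subseteq\dots\subseteq S_m$ be an $r$-chain in $G\in\Cc$, and let $B\subseteq V(G)\setminus S_m$ meet at most $\ell$ of the $S_m$-classes. Then for some $i<m$, the sets $B$ and $S_{i+1}$ are $S_i$-uniform.
\end{lemma}

\begin{proof}
Let $\theta(x,x';y):=E(x,y)\wedge\neg E(x',y)$. Choose $h$ so that graphs in $\Cc$ have no $E$-ladder and no $\theta$-ladder of order $h$, and put $m:=2\ell^2h$. We abbreviate $\equiv_{S_i}$ to $\equiv_i$.

Suppose the conclusion fails. Then for every $i<m$ there are an edge $u_iw_i$ and a non-edge $u_i'w_i'$ of the same $S_i$-type, with $u_i,u_i'\in B$ and $w_i,w_i'\in S_{i+1}$. Moving $u_i$ or $u_i'$ within its $S_m$-class changes neither its $S_i$-class nor its neighbors in $S_{i+1}$. So we may take all $u_i,u_i'$ from a fixed set of at most $\ell$ representatives. Two unordered pairs can be equal in two ways. Hence, by the pigeonhole principle, there is a set $I$ of $h$ indices on which $(u_i,u_i')$ is a constant pair $(u,u')$ and one of the following cases holds throughout.

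\emph{Case 1: $u\equiv_i w_i'$ and $u'\equiv_i w_i$ for all $i\in I$.}
Let $i,j\in I$. If $i<j$, then $w_i\in S_j$ and $w_j'\equiv_j u$, so $w_iw_j'$ is an edge, as $uw_i$ is. If $i>j$, then $w_j'\in S_i$ and $w_i\equiv_i u'$, so $w_iw_j'$ is a non-edge, as $u'w_j'$ is. Thus $(w_i,w_i')_{i\in I}$ is an $E$-ladder.

\emph{Case 2: $u\equiv_i u'$ and $w_i\equiv_i w_i'$ for all $i\in I$.}
For each $j\in I$, pick $z_j\in S_{j+1}$ in the common $S_j$-class of $u$ and $u'$. If $i<j$, then $w_i,w_i'\in S_j$. So $z_j$ is adjacent to $w_i$, as $u$ is, and non-adjacent to $w_i'$, as $u'$ is. That is, $\theta(w_i,w_i';z_j)$ holds. If $i>j$, then $z_j\in S_i$ and $w_i\equiv_i w_i'$, so $\theta(w_i,w_i';z_j)$ fails. Thus $((w_i,w_i'),z_i)_{i\in I}$ is a $\theta$-ladder.

Both cases contradict the choice of $h$.
\end{proof}

\subsection{Induction on the distance}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
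For $\rho=0$, take $p=N=1$ and $H=G$. Suppose that $p$ and $N$ work for some $\rho<r$. Take $\ell$ from Lemma~\ref{lem:few}, and then $m$ from Lemma~\ref{lem:uniform}. We show that
\[
p':=p\,(\ell+2^\ell)\qquad\text{and}\qquad N':=N(m+\ell)
\]
work for $\rho+1$.

Consider an $r$-chain $S_0\subseteq\dots\subseteq S_{N'}$ and a vertex $v\notin S_{N'}$. Apply the induction hypothesis to the subsequence $S_0,S_{m+\ell},S_{2(m+\ell)},\dots,S_{N'}$. It gives an index $a$ and a graph $H$, both an $S_a$-flip and a $p$-flip of $G$, such that
\[
B:=B^\rho_H(v)\quad\text{is disjoint from}\quad S_{a+m+\ell}.
\]
By Lemma~\ref{lem:few}, applied to $S_{a+m},\dots,S_{a+m+\ell}$, the ball $B$ meets fewer than $\ell$ of the $S_{a+m}$-classes. By Lemma~\ref{lem:uniform}, applied to $S_a,\dots,S_{a+m}$, there is $i$ with $a\le i<a+m$ such that $B$ and $S_{i+1}$ are $S_i$-uniform in $G$. As $H$ is an $S_i$-flip, they are $S_i$-uniform in $H$ too.

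Obtain $H'$ from $H$ by toggling every pair that has the $S_i$-type of some edge of $H$ between $B$ and $S_{i+1}$. Then $H'$ is an $S_i$-flip of $G$. Every toggled type involves one of the at most $\ell$ classes of $\equiv_{S_i}$ that meet $B$. Keep these classes, and merge the others according to which of the kept classes they are toggled with. This shows that $H'$ is an $(\ell+2^\ell)$-flip of $H$, and hence a $p'$-flip of $G$.

By uniformity, the toggled pairs between $B$ and $S_{i+1}$ are exactly the edges of $H$. So $H'$ has no edge between $B$ and $S_{i+1}$, and it remains to check that $B^\rho_{H'}(v)=B$.

Let $u$ be a vertex with $\dist_H(v,u)<\rho$. All its neighbors in $H$ lie in $B$, so none lies in $S_{i+1}$. Therefore no pair $uw$ with $w\in S_{i+1}$ is toggled. Since $S_{i+1}$ meets every $S_i$-class, no pair containing $u$ is toggled at all. Consequently, breadth-first search from $v$ to depth $\rho$ runs identically in $H$ and in $H'$. Thus $B^\rho_{H'}(v)=B$, and $\dist_{H'}(v,S_{i+1})>\rho+1$.
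\end{proof}

\section{Flipper's winning strategy}\label{sec:strategy}

We first note that samples are small and easy to find.

\begin{lemma}\label{lem:sample}
In any graph $G$, every finite set $S$ has an $r$-sample whose size is bounded in terms of $r$ and $|S|$. If $G$ has $n$ vertices, such a sample can be computed in time $\Oh_{r,|S|}(n^2)$.
\end{lemma}

\begin{proof}
For each $S$-flip $H$, each $\rho\le r$, and each $S$-profile of a radius-$\rho$ ball in $H$, select one such ball with that profile. Take one vertex of the selected ball from every class that it meets. These vertices, together with $S$, form an $r$-sample. With $q=|S|+2^{|S|}$, there are at most $2^{q^2}$ flips and $2^q$ profiles, so we add at most $(r+1)\,q\,2^{q^2+q}$ vertices.

For the algorithm, construct each $H$ and run one breadth-first search from each $S$-class. This gives the profiles of all balls of $H$ at once. One more search per selected ball finds the vertices to add. In total we run $\Oh_{r,|S|}(1)$ searches, each in time $\Oh(n^2)$.
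\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo} and of the forward implication of Theorem~\ref{thm:main}]
Call the vertex set of the current graph the \emph{arena}. Flipper plays in \emph{eras} $i=0,1,2,\dots$. When era $i$ begins, he holds a finite set $S_i\subseteq V(G)$, and the current graph is an induced subgraph of an $S_i$-flip of $G$. Initially $S_0=\emptyset$.

During era $i$, Flipper goes through all $S_i$-flips $H$ of $G$. For each $H$, he plays atomic flips between $S_i$-classes until the current graph is an induced subgraph of $H$, passing once if this is already so. Localizer's intermediate moves do not interfere, because flips commute with taking induced subgraphs. Localizer's reply to the last of these moves leaves an arena contained in a radius-$r$ ball of $H$. Hence the arena $A_i$ at the end of era $i$ satisfies
\begin{equation}\label{eq:diam}
\dist_H(u,v)\le 2r\qquad\text{for all $u,v\in A_i$ and all $S_i$-flips $H$ of $G$.}
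\end{equation}
Flipper now computes a $2r$-sample for $S_i$ by Lemma~\ref{lem:sample}, adds to it one vertex $a_i\in A_i$, and calls the result $S_{i+1}$. The sets $S_i$ thus form a $2r$-chain.

Let $N$ be given by Theorem~\ref{thm:sep} for $2r$-chains and $\rho=2r$. We claim that Flipper wins by the end of era $N$. Suppose instead that $|A_N|\ge2$. Some $S_N$-flip isolates all vertices of $S_N$, so~\eqref{eq:diam} implies that $A_N$ is disjoint from $S_N$. Pick $v\in A_N$. By Theorem~\ref{thm:sep}, there are $i<N$ and an $S_i$-flip $H$ with $\dist_H(v,S_{i+1})>2r$. In particular $\dist_H(v,a_i)>2r$. Since $v,a_i\in A_i$, this contradicts~\eqref{eq:diam}.

The size of $S_i$, and hence the length of era $i$, is bounded in terms of $i$ and $r$. So the number of rounds is bounded in terms of $\Cc$ and $r$. By Lemma~\ref{lem:sample}, each move is computed in time $\Oh_{\Cc,r}(n^2)$.
\end{proof}

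\begin{remark}
The strategy does not depend on $\Cc$, and its analysis uses the rules of the game only through~\eqref{eq:diam}. So it still wins if Localizer moves first, or if she may discard additional vertices at any time, as in the variants used in~\cite{GMM23,DMS23}. It also applies to the confining game with quantifier-free definable separation. There, Flipper adds one vertex per round to a set $S$, and Localizer keeps those vertices of the arena that are within distance $r$ of her chosen center in every $S$-flip of $G$. Once Flipper has achieved $S\supseteq S_i$, her next move establishes~\eqref{eq:diam}.
\end{remark}

\section{From the game to monadic stability}\label{sec:converse}

A vertex set is \emph{$d$-scattered} if its elements are pairwise at distance greater than $d$. Following~\cite{DMST23}, call $\Cc$ \emph{flip-flat} if for every $d\ge1$ there is $p$ with the following property. For every $m$ there is $M$ such that any $M$ vertices of a graph $G\in\Cc$ include $m$ vertices that form a $d$-scattered set in some $p$-flip of $G$.

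The two lemmas below show that bounded winning strategies imply flip-flatness, and that flip-flatness implies monadic stability. Together they give the remaining implication of Theorem~\ref{thm:main}. If Localizer is to move first, they apply after an initial pass by Flipper.

\subsection{From the game to flip-flatness}

\begin{lemma}\label{lem:flat}
Let $d,m\ge1$, and suppose that Flipper wins the game of radius $2d$ on $G$ within $k$ rounds. Then every finite set $X\subseteq V(G)$ with $|X|>m^k$ has a subset $Y$ with $|Y|>m$ that is $d$-scattered in some $(8d+8)^k$-flip of $G$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, the graph has one vertex and the statement is vacuous. Let $k\ge1$, and let $G_1$ be the $4$-flip of $G$ produced by Flipper's first move. If every radius-$d$ ball of $G_1$ contains at most $m^{k-1}$ vertices of $X$, then a maximal subset of $X$ that is $d$-scattered in $G_1$ has more than $m$ elements, and we are done.

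Otherwise, some ball $B^d_{G_1}(v)$ contains more than $m^{k-1}$ vertices of $X$. Let Localizer choose $Z:=B^{2d}_{G_1}(v)$. Flipper wins on $G_1[Z]$ within $k-1$ rounds. By induction, some $Y\subseteq X\cap B^d_{G_1}(v)$ with $|Y|>m$ is $d$-scattered in an $(8d+8)^{k-1}$-flip $F$ of $G_1[Z]$.

Split $Z$ into $2d+1$ \emph{layers} according to the distance from $v$ in $G_1$. Obtain $H$ from $G_1$ by toggling those pairs of vertices of $Z$ that lie in equal or consecutive layers and on which $F$ and $G_1[Z]$ differ. To describe this flip, it suffices to refine the partition defining $F$ by the layers and to add the part $V(G)\setminus Z$. So $H$ is a $(2d+2)(8d+8)^{k-1}$-flip of $G_1$, and hence an $(8d+8)^k$-flip of $G$.

The distance from $v$ in $G_1$ changes by at most one along any edge of $H$. Therefore a path of length at most $d$ in $H$ that starts in $Y$ stays in $Z$. Its edges join equal or consecutive layers, where $H$ agrees with $F$, so it is also a path in $F$. Hence $Y$ is $d$-scattered in $H$.
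\end{proof}

\subsection{From flip-flatness to monadic stability}

\begin{lemma}\label{lem:stable}
If $\Cc$ is flip-flat, then $\Cc$ is monadically stable.
\end{lemma}

\begin{proof}
Suppose not. Among the formulas $\phi(\bar x;\bar y)$ with ladders of unbounded order in colorings of graphs in $\Cc$, choose one with $s:=|\bar x|$ minimum. We have $s\ge1$, since in a ladder of order $3$ the formula $\phi(\bar a_1;\bar b_2)$ holds and $\phi(\bar a_3;\bar b_2)$ fails. Take $t$ from Theorem~\ref{thm:gaifman} for the quantifier rank of $\phi$, and then $p$ from flip-flatness for $d=2st$.

Consider a long $\phi$-ladder $(\bar a_i,\bar b_i)_{i\in I}$ in a coloring of $G\in\Cc$. We will shrink $I$ a few times, always so that its new size tends to infinity with its old size. Our aim is to find a nonempty set of positions of $\bar x$, splitting each $\bar a_i$ into a part $\bar u_i$ on these positions and the rest $\bar v_i$, and one tuple $\bar u$, such that
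\begin{equation}\label{eq:swap}
\phi(\bar u_i,\bar v_i;\bar b_j)\iff\phi(\bar u,\bar v_i;\bar b_j)\qquad\text{for all distinct } i,j\in I.
\end{equation}
This suffices. Indeed, mark each entry of $\bar u$ by its own unary predicate and quantify the corresponding variables away. Then $(\bar v_i,\bar b_i)_{i\in I}$ is a ladder for a formula with fewer than $s$ variables on the left. Only finitely many such formulas arise, one per set of positions, so one of them has ladders of unbounded order. This contradicts the minimality of $s$.

Let $a_i$ be the first entry of $\bar a_i$. After shrinking $I$, the vertices $a_i$ are all equal or all distinct. If they are equal, then~\eqref{eq:swap} holds with $\bar u_i=a_i$. Otherwise, shrink $I$ so that they form a $2st$-scattered set in a $p$-flip $H$ of $G$. All distances below are taken in $H$. By~\eqref{eq:def}, we can express $\phi$ in a coloring of $H$ by a formula $\phi'$ that has the same quantifier rank and depends only on $\phi$ and $p$.

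Draw an arc from $j$ to $i\ne j$ if some entry of $\bar a_j\bar b_j$ is within distance $st$ of $a_i$. Every vertex is that close to at most one $a_i$, so all outdegrees are at most $D:=|\bar x|+|\bar y|$. The underlying graph is thus $2D$-degenerate, and has an independent set of size at least $|I|/(2D+1)$. Shrink $I$ to this set.

Let $\bar u_i$ consist of those entries of $\bar a_i$ that can be reached from $a_i$ by jumps of length at most $t$ between entries of $\bar a_i$, and let $\bar v_i$ consist of the others. All entries of $\bar u_i$ are within distance $(s-1)t$ of $a_i$. Hence $\bar u_i$ is at distance greater than $t$ from $\bar v_i$, and from $\bar a_j\bar b_j$ for every $j\in I\setminus\{i\}$.

Shrink $I$ so that all $\bar u_i$ occupy the same positions. Apply Theorem~\ref{thm:gaifman} to $\phi'$, with these positions on the left and all other variables on the right, and shrink $I$ so that all $\bar u_i$ are of the same kind. Finally, remove one index $i_0$ from $I$ and set $\bar u:=\bar u_{i_0}$. For distinct $i,j\in I$, the tuples $\bar u_i$ and $\bar u$ are of the same kind, and both are at distance greater than $t$ from $\bar v_i\bar b_j$. This gives~\eqref{eq:swap}.
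\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
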